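\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\scrs}{\mathcal{S}}
\newcommand{\scrz}{\mathcal{Z}}

\begin{document}

\title{Reliability Roots of Graphs with no $W_4$ Minor are Bounded,\\
and the Brown--Colbourn Radius is an Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Royle and Sokal disproved the Brown--Colbourn conjecture with planar
graphs built from $K_4$, and asked how far the roots of reliability
polynomials can stray from the conjectured disc.
We show that the roots stay bounded however often copies of $K_4$ are
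nested by edge substitution: if a graph has no minor isomorphic to the
wheel $W_4$, then its reliability roots have modulus less than $30$.
We also solve their problem of finding the radius $\lambda_\star(G)$ of
the largest multivariate zero-free disc.
The solution rests on a determinantal formula for the reliability
polynomial, which exists if and only if the graph is series-parallel.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05C31 (Primary); 05C50, 05C83, 30C15, 82B20, 90B25 (Secondary).

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph, possibly with multiple edges.
If the edges fail independently with probability $q$, the probability
that the surviving edges connect $V$ is a polynomial in $q$, the
all-terminal reliability polynomial. We call its complex zeros the
{\em reliability roots}\/ of $G$. Loops have no effect on them, so
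all our graphs are loopless. Up to a factor $q^{|E|}$, the reliability
polynomial is the value at $v_e = 1/q-1$ of
\begin{equation}
   C_G({\bf v}) \;=\; \sum_{A \subseteq E:\ (V,A)\ {\rm connected}}
   \ \prod_{e \in A} v_e \;.
\end{equation}

Brown and Colbourn \cite{BC} conjectured that every reliability root
satisfies $|q| \le 1$. Wagner \cite{Wagner} proved this for
series-parallel graphs,\footnote{
   A connected graph is {\em series-parallel}\/ if it arises from a tree
   by repeatedly replacing an edge by two edges in series or in parallel.
   Equivalently, it contains no subdivision of $K_4$ \cite{Duffin}.
   We call a graph {\em 2-connected}\/ if it is connected, has at least
   two edges, and any two of its edges lie on a common cycle.}
and Sokal \cite{Sokal} showed that for these graphs $C_G({\bf v}) \neq 0$
whenever $|1+v_e|<1$ for all $e$. Royle and Sokal \cite{RS} found
counterexamples to the conjecture among the series and parallel
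extensions of $K_4$. They also introduced the number
\begin{equation}
   \lambda_\star(G) \;=\; \sup\{\lambda \ge 0 :\
   C_G({\bf v}) \neq 0 \hbox{ whenever } |\lambda+v_e|<\lambda
   \hbox{ for all } e\} \;,
\end{equation}
which we call the {\em Brown--Colbourn radius}. They proved that it is
at least $1$ for series-parallel graphs and is $0$ for all other graphs.
Two of the problems they left are the following.
\begin{quote}
{\bf The root problem} \cite[Question 4.1]{RS}.
Describe the closure of the reliability roots, for all graphs and for
planar graphs. In particular, is it the whole plane?

{\bf The radius problem} \cite[end of Section 5]{RS}.
Decide which graphs have $\lambda_\star(G)=1$, and if possible express
$\lambda_\star(G)$ in graph-theoretic terms.
\end{quote}

Concerning the first, Brown and Mol \cite{BM} proved the bound
$|q| \le |V|-1$ and found roots of modulus about $1.113$.
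Bencs, Piombi and Regts \cite{BPR} showed that the set of all
reliability roots is dense in the plane as soon as it is unbounded, and
that its closure extends beyond the unit circle in all but finitely many
directions. Buys \cite{Buys} showed that the roots of simple graphs are
dense in the unit disc.

Since $K_4$ moves roots out of the disc, one might hope to move them
arbitrarily far by substituting copies of $K_4$ into one another.
Our first theorem says that this cannot be done. Let $W_4$ be the wheel
with four spokes. The graphs with no $W_4$ minor are planar, and they
form the smallest minor-closed class that contains $K_4$ and is closed
under disjoint unions, 1-sums and 2-sums. They include all the planar
counterexamples of \cite{RS}.

\begin{theorem}\label{thm.bounded}
Let $G$ be a connected graph with no $W_4$ minor. Then
$C_G({\bf v}) \neq 0$ whenever $|1+v_e| \le 1/30$ for all $e$.
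In particular, every reliability root of $G$ satisfies $|q|<30$.
\end{theorem}

We know of no earlier boundedness theorem for a class that contains
$K_4$ and is closed under 2-sums. This is only a partial answer to the
root problem: we do not decide whether the roots of all planar graphs
are bounded. Nor have we tried to optimize the constant.

The radius problem we solve completely. Since $C_G$ factorizes over
blocks, it is enough to treat a 2-connected series-parallel graph $G$.
The underlying simple graph of $G$ is a spanning subgraph of a
2-tree $T$ \cite{WC}.\footnote{
   A {\em 2-tree}\/ is built from one edge by repeatedly adding a vertex
   joined to both ends of an existing edge. Such a graph is chordal,
   and the boundaries of its triangles are a basis of its cycle space.}
Orient the edges and the triangles arbitrarily. A real circulation
$\theta$ on $G$ gives a circulation on $T$ when parallel edges are merged.
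This is a unique linear combination of boundaries of triangles, and we
write $f(\theta)$ for the vector of coefficients. Using Euclidean norms,
put
\begin{equation}\label{def.sigma}
   \sigma(G) \;=\; \min_{\theta \neq 0}\,
   \frac{\|f(\theta)\|^2}{\|\theta\|^2} \;.
\end{equation}
We shall see that $\|f(\theta)\|$ does not depend on the choice of $T$.

\begin{theorem}\label{thm.radius}
Every 2-connected series-parallel graph satisfies
\[
   \lambda_\star(G) \;=\; \frac{1}{1-\sigma(G)} \;.
\]
A connected series-parallel graph has $\lambda_\star(G)=1$ if and only if
it has a pair of parallel edges.
\end{theorem}

Both proofs are simplest in the variables $u_e=-1/v_e$. Define
\begin{equation}\label{def.P}
   P_G({\bf u}) \;=\; \sum_{A \subseteq E:\ (V,A)\ {\rm connected}}
   (-1)^{|A|-|V|+1} \prod_{e \notin A} u_e \;,
\end{equation}
so that $C_G({\bf v}) = \pm P_G({\bf u}) \prod_e v_e$.
The disc $|\lambda+v|<\lambda$ becomes the half-plane
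$\Re u > 1/(2\lambda)$. For Theorem~\ref{thm.bounded} we also use
\begin{equation}
   \nu_e \;=\; 2u_e-1 \;=\; \frac{1+y_e}{1-y_e} \;,
   \qquad y_e = 1+v_e \;,
\end{equation}
a multivariate form of the change of variable in \cite{Wagner}.
We replace the half-plane $\Re\nu>0$, which $K_4$ fails to preserve,
by a narrow sector, which it does preserve. The strategy of finding a
region that is invariant under reductions is standard; see for instance
\cite{Sokal,BHR}.

In Section~\ref{sec2} we prove the sector inequality for $K_4$.
Section~\ref{sec3} records the reduction formulae, and
Section~\ref{sec4} deduces Theorem~\ref{thm.bounded}.
In Section~\ref{sec5} we prove the determinantal formula, and in
Section~\ref{sec6} we use it to prove Theorem~\ref{thm.radius}.

\section{The complete graph $K_4$ preserves a sector}\label{sec2}

Throughout, we set
\[
   \alpha = 1/15 \;, \qquad
   \scrs = \{z \in {\mathbb C}\setminus\{0\} :\ |\arg z| \le \alpha\} \;.
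\]
The sector $\scrs$ is closed under addition, inversion, complex
conjugation and multiplication by positive numbers.

A set of edges can be deleted from $K_4$ without disconnecting it exactly
when it has at most two edges, or has three edges that do not form a star.
Substituting $u_e=(1+\nu_e)/2$ in (\ref{def.P}) therefore gives
\begin{equation}\label{eq.K4}
   8P_{K_4} \;=\;
   \sum_{\rm non\mbox{\scriptsize -}stars} \nu_e\nu_f\nu_g
   + \sum_{\rm adjacent} \nu_e\nu_f
   + 2\sum_{\rm disjoint} \nu_e\nu_f
   + 2\sum_e \nu_e + 2 \;.
\end{equation}
Write $z,a,b,c,d,w$ for the values of $\nu$ on the edges
$12,13,14,23,24,34$, and abbreviate
\[
\begin{gathered}
   X=a+b \;,\qquad Y=c+d \;,\qquad s=X+Y \;,\qquad t=abY+cdX \;,\\
   J=ad+bc \;,\qquad U=(a+c)(b+d)=ab+cd+J \;.
\end{gathered}
\]
Then $8P_{K_4}=zD+N$, where $N$ and $D$ have the homogeneous parts
\begin{equation}\label{def.ND}
\begin{array}{llll}
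   N_3=t+wU, & N_2=XY+ws+U, & N_1=2s+2w, & N_0=2, \\[1mm]
             & D_2=XY+ws,   & D_1=s+2w,  & D_0=2.
\end{array}
\end{equation}
Both $N$ and $D$ are invariant under the permutations $(ab)(cd)$ and
$(ac)(bd)$.

\begin{proposition}\label{prop.sector}
If $a,b,c,d,w \in \scrs$, then $D \neq 0$ and $N/D \in \scrs$.
\end{proposition}

\begin{proof}
Every monomial of $N$ and $D$ has argument at most $3\alpha<\pi/2$ in
absolute value, so $N\overline{D} \neq 0$. Consider the real-linear function
\[
   \ell(\zeta) \;=\; \Im(e^{i\alpha}\overline{\zeta})
   \;=\; |\zeta| \sin(\alpha-\arg\zeta) \;.
\]
A nonzero $\zeta$ lies in $\scrs$ exactly when $\ell(\zeta) \ge 0$ and
$\ell(\overline{\zeta}) \ge 0$. The hypothesis is invariant under
conjugation, so it suffices to prove $\ell(N\overline{D}) \ge 0$.

\medskip\noindent
{\em Step 1: two terms that lie in the sector.}
The top-degree part of $N\overline{D}$ is given by the energy identity
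for a Wheatstone bridge:
\begin{align*}
   N_3\overline{D_2} \;=\;{}& a\,|bY+w(b+d)|^2 + b\,|aY+w(a+c)|^2
      + c\,|dX+w(b+d)|^2 \\
   &{}+ d\,|cX+w(a+c)|^2 + w\,|ad-bc|^2 \;.
\end{align*}
Hence $\ell(N_3\overline{D_2}) \ge 0$. Next put
\[
   F \;=\; (1+2\Re w+2\Re Y)\,ab\overline{X}
       + (1+2\Re w+2\Re X)\,cd\overline{Y} \;.
\]
Since $ab\overline{X}=|a|^2b+|b|^2a$, and likewise for $cd\overline{Y}$,
we have $\ell(F) \ge 0$.

It remains to prove $\ell(H) \ge 0$ for
$H=N\overline{D}-N_3\overline{D_2}-F$. As a polynomial in the five
variables and their conjugates, $H$ has the homogeneous parts
\begin{align*}
   H_4 &= |D_2|^2 + J\overline{XY} + ab|Y|^2 + cd|X|^2
          + (w+\overline{w})(ab\overline{Y}+cd\overline{X}+J\overline{s})
          + 2t\overline{w} + 2|w|^2U \;,\\
   H_3 &= 2N_3 + N_2\overline{D_1} + N_1\overline{D_2}
          - ab\overline{X} - cd\overline{Y} \;,\\
   H_2 &= 2N_2 + N_1\overline{D_1} + 2\overline{D_2} \;,\qquad
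   H_1 = 2N_1+2\overline{D_1} \;,\qquad H_0=4 \;.
\end{align*}
The terms subtracted in $H_3$ occur in the part $U\overline{s}$ of
$N_2\overline{D_1}$. So all coefficients of $H$ are nonnegative integers.

\medskip\noindent
{\em Step 2: linearizing the phases.}
For $x \in \{a,b,c,d,w\}$ write $\arg x=\alpha\tau_x$ with
$|\tau_x| \le 1$. Each monomial $m$ of $H$ has argument
$\alpha\varphi(m)$, where $\varphi(m)$ is a sum of at most four terms
$\pm\tau_x$. Summing over monomials with multiplicity, put
\[
   \|H\|=\sum_m |m| \;,\qquad
   \Lambda=\sum_m |m|\,\bigl(1-\varphi(m)\bigr) \;.
\]
We have $|1-\varphi(m)| \le 5$ and $\sin\xi \ge \xi-|\xi|^3/6$ for real
$\xi$. Therefore
\begin{equation}\label{eq.linearize}
   \ell(H) \;\ge\; \alpha\Lambda - 21\alpha^3\|H\| \;.
\end{equation}
We shall prove that $\|H\| \le 10\Lambda$. Since $210\alpha^2<1$,
this gives $\ell(H) \ge 0$.

{\em For the rest of the proof, $a,b,c,d,w$ denote the moduli of the five
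weights, and all abbreviations are evaluated at these moduli.}

The quantity $\Lambda$ is affine in the $\tau_x$, so we can write
\[
   \Lambda \;=\; \Lambda_0 + \sum_x (1-\tau_x)\,x\,E_x \;.
\]
When every $\tau_x$ equals $1$, the terms $N_3\overline{D_2}$ and $F$
contribute zero to the sum defining $\Lambda$. Thus
\[
   \Lambda_0 \;=\; \sum_{i,j} (1-i+j)\,N_iD_j \;.
\]
Moreover,
\[
   E_x \;=\; (D\,\partial_xN-N\,\partial_xD)
      - (D_2\,\partial_xN_3-N_3\,\partial_xD_2) - F_x \;,
\]
where the contribution of $F$ is $F_w=0$ and $F_a=b^2(1+2w+2Y)$, with
$F_b,F_c,F_d$ given by symmetry. Expansion of (\ref{def.ND}) yields
\begin{align*}
   E_w &= -2t-s^2-2s \;,\\
   E_a &= 2w^2(b+d) + 2w\bigl[(Y+1)(b+d)+bd+(b+1)(d+1)\bigr] \\
       &\qquad{}+ 2b(Y+1)(d+1) + 2d + 2 - c^2 \;.
\end{align*}
So $E_a \ge -c^2$, and by symmetry $E_c \ge -a^2$, $E_b \ge -d^2$ and
$E_d \ge -b^2$. As $0 \le 1-\tau_x \le 2$, we obtain
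\begin{equation}\label{def.L}
   \Lambda \;\ge\; L \;:=\; \Lambda_0 - 2w(2t+s^2+2s)
      - 2\bigl[ac(a+c)+bd(b+d)\bigr] \;.
\end{equation}

\medskip\noindent
{\em Step 3: comparing degree by degree.}
We use the identity $UXY-ts=(ad-bc)^2$ and the elementary inequalities
\[
\begin{gathered}
   ab \le \tfrac14X^2 \;,\qquad cd \le \tfrac14Y^2 \;,\qquad
   t \le \tfrac14XYs \;,\qquad U \le \tfrac14s^2 \;,\\
   J \le XY \;,\qquad ac(a+c)+bd(b+d) \le XYs \;.
\end{gathered}
\]
The homogeneous parts of $L$ satisfy
\begin{align*}
   L_4 &= D_2^2+(ad-bc)^2-6tw-2w^2U
        \;\ge\; X^2Y^2+\tfrac12wXYs+\tfrac12w^2s^2 \;,\\
   L_3 &= 4XYs-4t-2\bigl[ac(a+c)+bd(b+d)\bigr]
          +w(2s^2+4XY-4U)+4w^2s \\
       &\ge\; XYs+w(s^2+4XY)+4w^2s \;,\\
   L_2 &= 4XY-2U+2s^2+6ws+4w^2
        \;\ge\; 4XY+\tfrac32s^2+6ws+4w^2 \;,\\
   L_1 &= 4s+8w \;,\qquad L_0=4 \;.
\end{align*}
On the other hand, the formulae of Step~1 give
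\begin{align*}
   \|H_4\| &= D_2^2+JXY+abY^2+cdX^2+2w(2t+Js)+2w^2U \\
           &\le\; \tfrac52X^2Y^2+5wXYs+\tfrac32w^2s^2 \;,\\
   \|H_3\| &= 3t+3XYs+Js+w(4U+4XY+3s^2)+4w^2s \\
           &\le\; \tfrac{19}{4}XYs+w(4s^2+4XY)+4w^2s \;,\\
   \|H_2\| &= 4XY+2U+2s^2+10ws+4w^2
            \;\le\; 4XY+\tfrac52s^2+10ws+4w^2 \;,\\
   \|H_1\| &= 6s+8w \;,\qquad \|H_0\|=4 \;.
\end{align*}
Hence $\|H_k\| \le 10L_k$ for every $k$, and so
$\|H\| \le 10L \le 10\Lambda$.
\end{proof}

\noindent
{\bf Remark.}
The derivative of $N/D$ with respect to $w$ is
$[(ad-bc)^2-2t-s^2-2s]/D^2$. For positive weights it is negative when the
bridge is balanced, whereas the effective weight of an ordinary
electrical network increases with each conductance. Inequality
(\ref{def.L}) measures the cost of this failure of monotonicity, and
Step~3 shows that the other terms pay for it.

\section{Series, parallel and bridge reduction formulae}\label{sec3}

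The following reductions are well known \cite{RS,BM}; we restate them
for $P_G$. Suppose that a connected subgraph $\Gamma$ of $G$ meets the
other edges of $G$ only in two terminal vertices. Let $G'$ be obtained by
replacing $\Gamma$ with one edge $e$ between the terminals.

A connected spanning subgraph of $G$ restricts on $\Gamma$ either to a
connected spanning subgraph, or to a spanning subgraph with two components
that separate the terminals. Give each such restriction the weight
$(-1)^{\rm cycle\ rank}\prod u_g$, where the product is over its missing
edges. Let $\beta$ and $\gamma$ be the total weights of the two kinds.
Write $P_{G'}=P^1+u_eP^0$, where $P^1$ and $P^0$ do not involve $u_e$.
Then $P_G=\beta P^1+\gamma P^0$, so that
\begin{equation}\label{eq.reduction}
   P_G \;=\; \beta\,P_{G'}\big|_{u_e=\gamma/\beta}
   \qquad\hbox{if } \beta \neq 0 \;.
\end{equation}
We need three cases.

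\medskip\noindent
{\bf Series.} For two edges in series,
\begin{equation}\label{eq.series}
   \beta=1 \;,\qquad u_e=u_1+u_2 \;,\qquad \nu_e=\nu_1+\nu_2+1 \;.
\end{equation}

\noindent
{\bf Parallel.} For two edges in parallel,
\begin{equation}\label{eq.parallel}
   \beta=u_1+u_2-1 \;,\qquad u_e=\frac{u_1u_2}{u_1+u_2-1} \;,\qquad
   \nu_e=\frac{1}{\nu_1^{-1}+\nu_2^{-1}}+\frac{1}{\nu_1+\nu_2} \;.
\end{equation}
Note that here $\beta=(\nu_1+\nu_2)/2$.

\medskip\noindent
{\bf Bridge.} Let $\Gamma$ be $K_4$ minus the edge $12$, with terminals
$1$ and $2$. Taking $G=K_4$ gives $P_{K_4}=\beta(u_{12}-1)+\gamma$.
Comparison with $8P_{K_4}=zD+N$ shows that
\begin{equation}\label{eq.bridge}
   \beta=D/4 \;,\qquad \nu_e=N/D \;.
\end{equation}

\medskip
In all three cases, if the values $\nu_g$ on $\Gamma$ lie in $\scrs$, then
$\beta \neq 0$ and $\nu_e \in \scrs$. For the first two this follows from
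the closure properties of $\scrs$. For the third it is
Proposition~\ref{prop.sector}.

\section{Graphs with no $W_4$ minor have bounded roots}\label{sec4}

We use two theorems of Tutte. First, every 2-connected graph with at least
three edges is obtained by 2-sums along a tree from pieces that are
cycles, bonds or 3-connected simple graphs. Each piece has at least three
edges and is a minor of the graph \cite{Tutte66}. Second, every
3-connected simple graph other than $K_4$ has a $W_4$ minor; this is a
consequence of the wheels theorem \cite{Tutte61}.

\begin{theorem}\label{thm.sector}
Let $G$ be a connected graph with no $W_4$ minor. If $\nu_e \in \scrs$
for every edge $e$, then $P_G \neq 0$.
\end{theorem}

\begin{proof}
We use induction on $|E|$. The polynomial $P_G$ is the product of the
polynomials of the blocks, and it equals $1$ for a single vertex or edge.
So we may assume that $G$ is 2-connected.

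We claim that one of the reductions of Section~\ref{sec3} applies. This is
clear if $G$ has parallel edges or a vertex of degree~2. Otherwise,
consider a leaf of Tutte's decomposition tree, or the only piece if there
is just one. It cannot be a bond or a cycle, so it is $K_4$. At least five
of its edges belong to $G$, and they form a bridge attached to the rest of
$G$ only at its terminals. This proves the claim.

The reduced graph $G'$ is a connected loopless minor of $G$ with fewer
edges. Its weights lie in $\scrs$, and the factor $\beta$ in
(\ref{eq.reduction}) is nonzero. The induction hypothesis completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bounded}]
If $|y| \le 1/30$, then
\[
   \Bigl|\arg\frac{1+y}{1-y}\Bigr| \;\le\; 2\arctan|y| \;\le\; \alpha \;.
\]
So every $\nu_e$ lies in $\scrs$. Every $v_e$ is nonzero, and hence
$C_G({\bf v}) \neq 0$ by Theorem~\ref{thm.sector}. For the univariate
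statement take $y_e=1/q$.
\end{proof}

The same induction would cover all planar graphs if the next question had
a positive answer. We have no proof of this.

\begin{question}
Is there an angle $\alpha>0$ with the following property? For every
3-connected planar graph and each of its edges $e$, the network obtained
by deleting $e$ has $\beta \neq 0$ and effective weight in $|\arg\nu| \le
\alpha$ whenever all of its own weights lie in that sector.
\end{question}

\section{Series-parallel graphs are the determinantal ones}\label{sec5}

Orient the edges of $G$, and let $\scrz(G) \subseteq {\mathbb R}^E$ be the
space of real circulations. We identify a cycle, traversed in either
direction, with its signed incidence vector. Put
\[
   B_{\bf u}(\theta,\eta) \;=\; \sum_{e \in E} u_e\theta_e\eta_e \;.
\]
The determinant of a bilinear form on $\scrz(G)$ will be computed in a
basis of the lattice of integer circulations. It does not depend on that
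basis. By Kirchhoff's theorem, $\det B_{\bf u}$ is the top-degree part of
$P_G$. For series-parallel graphs, all the other terms are produced by one
constant, generally nonsymmetric, correction.

\begin{theorem}\label{thm.det}
For a connected graph $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is series-parallel.
\item[(b)] There is a real bilinear form $K$ on $\scrz(G)$ with
   $P_G({\bf u})=\det(B_{\bf u}-K)$.
\item[(c)] There is a quadratic form $Q$ on $\scrz(G)$ that takes the
   value $1$ on every cycle.
\end{itemize}
For any $K$ as in (b), one can take $Q(\theta)=K(\theta,\theta)$ in (c).
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b): For a tree both sides equal $1$. Suppose that
$K'$ works for $G'$, and that $G$ arises by replacing $e$ with $e_1,e_2$,
oriented in the same way as $e$.

If the two edges are in series, the circulation lattices are the same. By
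(\ref{eq.series}) we can take $K=K'$.

If they are in parallel, let $\pi\colon \scrz(G) \to \scrz(G')$ add the
flows on $e_1$ and $e_2$, and define
\[
   K(\theta,\eta) \;=\; K'(\pi\theta,\pi\eta)-\theta_{e_1}\eta_{e_2} \;.
\]
Lift a lattice basis for $G'$ by sending the flow on $e$ through $e_2$.
Together with the 2-cycle $\delta=e_1-e_2$, the lifts form a lattice basis
for $G$. Put $M=B_{\bf u}-K$. On the lifts, $M$ agrees with the form for
$G'$ at $u_e=u_2$. For lifts $\theta$ and $\eta$ we also have
\[
   M(\delta,\delta)=u_1+u_2-1 \;,\qquad
   M(\theta,\delta)=-u_2\theta_{e_2} \;,\qquad
   M(\delta,\eta)=(1-u_2)\eta_{e_2} \;.
\]
The Schur complement of the entry $M(\delta,\delta)$ is therefore the form
for $G'$ at
\[
   u_e \;=\; u_2+\frac{u_2(1-u_2)}{u_1+u_2-1}
       \;=\; \frac{u_1u_2}{u_1+u_2-1} \;.
\]
Now (\ref{eq.reduction}) and (\ref{eq.parallel}) give $\det M=P_G$.

(b) $\Longrightarrow$ (c): Given a cycle $C$, choose a spanning tree that
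contains all but one of its edges. Use the basis of fundamental cycles,
one of which is $C$. Let $R$ be the set of the other non-tree edges. For
$g \in R$, the variable $u_g$ occurs only in the diagonal entry of its own
cycle. So the coefficient of $\prod_{g \in R}u_g$ in the determinant is
$\sum_{e \in C}u_e-K(C,C)$. In $P_G$ this coefficient is
$P_{G-R}=\sum_{e \in C}u_e-1$. Hence $K(C,C)=1$.

(c) $\Longrightarrow$ (a): Let $C_1,C_2,C_3$ be the three 4-cycles of
$K_4$. Up to sign, its four triangles are $(C_1 \pm C_2 \pm C_3)/2$.
Consequently every quadratic form has the same sum over the four triangles
as over the three 4-cycles. The same holds in any subdivision of $K_4$.
Since $4 \neq 3$, a graph satisfying (c) contains no such subdivision.
\end{proof}

We next identify the form $Q$.

\begin{lemma}\label{lem.Q}
Let $G$ be 2-connected and series-parallel. Then the form in
Theorem~\ref{thm.det}(c) is unique, and
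\begin{equation}\label{eq.Q}
   Q(\theta) \;=\; \tfrac12\bigl(\|\theta\|^2-\|f(\theta)\|^2\bigr) \;.
\end{equation}
\end{lemma}

\begin{proof}
For uniqueness, let $\Delta$ be a symmetric bilinear form with
$\Delta(C,C)=0$ for every cycle $C$. Take two distinct fundamental cycles
$C_1,C_2$ of a spanning tree. We show that $\Delta(C_1,C_2)=0$.

If they share an edge, then they meet in a path. One of $C_1 \pm C_2$ is
then a cycle, and the assertion follows. Otherwise they share at most one
vertex. By 2-connectedness they are joined by two disjoint paths that meet
them only at their ends, one path being trivial if there is a common
vertex. Choosing one arc of each $C_i$ between these paths gives four
cycles. With suitable orientations they are $C$, $C+C_1$, $C+C_2$ and
$C+C_1+C_2$. The alternating sum of the quadratic form over these four is
$2\Delta(C_1,C_2)$, which therefore vanishes. Thus $\Delta=0$.

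Now let $C$ be a cycle of length $k \ge 3$. Since the 2-tree $T$ is
chordal, repeated splitting along chords writes $C$ as a sum of $k-2$
distinct oriented triangles. Hence $\|f(C)\|^2=k-2$, and this is also true
when $k=2$. Since $\|C\|^2=k$, the right side of (\ref{eq.Q}) equals $1$ on
every cycle.
\end{proof}

In particular $\|f(\theta)\|$, and with it $\sigma(G)$, is independent
of $T$.

\section{The Brown--Colbourn radius is an eigenvalue}\label{sec6}

We prove an exact criterion in which each edge has its own radius. Its
sufficiency is the usual positivity-of-energy argument, as used for the
half-plane property in \cite{COSW}. For necessity we need weights that
make one prescribed circulation resonate.

\begin{lemma}\label{lem.resonance}
Let $G$ be 2-connected. For a dense set of $\theta \in \scrz(G)$ there is
${\bf r} \in {\mathbb R}^E$ such that the kernel of $B_{\bf r}$ is the line
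spanned by $\theta$.
\end{lemma}

\begin{proof}
For a nowhere-zero circulation $\theta$ and a function
$h\colon V \to {\mathbb R}$, put
\[
   r_e \;=\; \frac{h({\rm head}\ e)-h({\rm tail}\ e)}{\theta_e} \;.
\]
Circulations are orthogonal to gradients, so $\theta \in \ker B_{\bf r}$.
The kernel is one-dimensional precisely when some minor of order
$\dim\scrz(G)-1$ is nonzero. These minors are rational functions of
$(\theta,h)$, so it suffices to find one pair with this property.

Choose an edge $e_0$ with ends $x_0,x_1$. By the $st$-numbering theorem
\cite{LEC}, there is an injective $h$ with minimum at $x_0$ and maximum at
$x_1$ such that every other vertex has both a lower and a higher neighbor.
Direct all edges upwards except $e_0$, which we direct downwards. Every
edge then lies on a directed cycle. Summing such cycles gives a
circulation $\theta$ that is positive on every edge.

For this pair, $r_e>0$ for all $e \neq e_0$. Thus $B_{\bf r}$ is positive
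definite on the hyperplane $\eta_{e_0}=0$, and its kernel has dimension at
most one.
\end{proof}

\begin{theorem}\label{thm.criterion}
Let $G$ be 2-connected and series-parallel, and let
$\mu_e$ $(e \in E)$ be real numbers. The following are equivalent:
\begin{itemize}
\item[(a)] $P_G({\bf u}) \neq 0$ whenever $\Re u_e>\mu_e$ for all $e$.
\item[(b)] $\sum_e \mu_e\theta_e^2 \ge Q(\theta)$ for all
   $\theta \in \scrz(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $K$ from Theorem~\ref{thm.det}, and extend all forms bilinearly to
complex circulations.

(b) $\Longrightarrow$ (a): If $\theta=\xi+i\eta \neq 0$ and
$\Re u_e>\mu_e$ for all $e$, then
\[
   \Re\,(B_{\bf u}-K)(\overline{\theta},\theta)
   \;=\; \sum_e (\Re u_e)(\xi_e^2+\eta_e^2)-Q(\xi)-Q(\eta) \;>\; 0 \;.
\]
So $B_{\bf u}-K$ is nonsingular.

(a) $\Longrightarrow$ (b): Suppose that
$\sum_e\mu_e\theta_e^2<Q(\theta)$ for some $\theta$. This is an open
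condition, so we may take $\theta$ and ${\bf r}$ as in
Lemma~\ref{lem.resonance}. For real $R$ and complex $z$, set
\[
   u_e \;=\; iRr_e+\mu_e+z \;.
\]
Let $k=\dim\scrz(G)$, and write $B_{\bf u}-K$ in a real basis beginning
with $\theta$. The first row and column do not involve $R$. The remaining
block is $iR$ times a fixed nonsingular matrix, plus terms independent
of $R$. Hence, for some constant $\kappa \neq 0$,
\[
   \lim_{R \to \infty} (iR)^{-(k-1)}P_G({\bf u})
   \;=\; \kappa\Bigl(z\|\theta\|^2+\sum_e\mu_e\theta_e^2-Q(\theta)\Bigr)
   \;,
\]
locally uniformly in $z$. The limit has a simple zero on the positive real
axis. By Hurwitz's theorem, for large $R$ there is a zero of $P_G$ with
$\Re z>0$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.radius}]
Take $\mu_e=1/(2\lambda)$ for all $e$. By Theorem~\ref{thm.criterion} and
Lemma~\ref{lem.Q}, the product of the discs $|\lambda+v_e|<\lambda$ is
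zero-free exactly when
\[
   \|\theta\|^2/\lambda \;\ge\; \|\theta\|^2-\|f(\theta)\|^2
   \qquad\hbox{for all } \theta \;.
\]
This says that $1/\lambda \ge 1-\sigma(G)$. Testing (\ref{def.sigma}) on a
cycle shows that $\sigma(G)<1$, and the formula follows.

We have $\sigma(G)=0$ exactly when some nonzero circulation vanishes after
parallel edges are merged. This happens exactly when $G$ has parallel
edges. For a general connected graph, $\lambda_\star$ is the minimum of
its values on the blocks, and a block consisting of one edge has
$\lambda_\star=\infty$.
\end{proof}

In a basis of fundamental cycles $C_i$, the number $\sigma(G)$ is the
least eigenvalue of the integer matrix
$(\langle f(C_i),f(C_j)\rangle)$ relative to the integer matrix
$(\langle C_i,C_j\rangle)$. For the $n$-cycle, $\sigma=(n-2)/n$, and we
recover the value $\lambda_\star=n/2$ found in \cite{RS}.

If $G=T$ is a 2-tree on at least three vertices, then $1/\sigma$ is the
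largest eigenvalue $\rho(T)$ of the Gram matrix of the triangle
boundaries. This matrix has diagonal entries $3$, entries $\pm1$ for
triangles that share an edge, and zeros elsewhere. For a simple
2-connected $G \subseteq T$ we have $\sigma(G) \ge \sigma(T)$. Therefore
\begin{equation}\label{eq.rho}
   \lambda_\star(G) \;\ge\; \lambda_\star(T)
   \;=\; \frac{\rho(T)}{\rho(T)-1} \;.
\end{equation}

\begin{corollary}
Let $G$ be a connected simple graph on $n \ge 3$ vertices.
\begin{itemize}
\item[(a)] If $G$ is series-parallel, then
   $\lambda_\star(G) \ge n/(n-1)$, with equality for $K_{1,1,n-2}$.
\item[(b)] If $G$ is outerplanar, then
   $\lambda_\star(G)>(1+\sqrt2)/2$, and this constant is best possible.
   In particular, the reliability roots of $G$ lie in the closed disc
   with diameter $[-1/\sqrt2,\,1]$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $G$ is 2-connected.

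(a) The 2-tree $T$ has $n-2$ triangles. So the absolute values in each row
of the Gram matrix sum to at most $n$, and $\rho(T) \le n$. For
$K_{1,1,n-2}$, orient all triangles in the same direction along their
common edge. The matrix is then twice the identity plus the all-ones
matrix, and $\rho=n$.

(b) Take $T$ to be maximal outerplanar, with all triangles oriented
counterclockwise. The Gram matrix is $3I$ minus the adjacency matrix of
the weak dual of $T$. This dual is a tree of maximum degree at most $3$,
and every such tree occurs. The spectral radii of these trees are less
than $2\sqrt2$ and have supremum $2\sqrt2$. Their spectra are symmetric,
so $\rho(T)<3+2\sqrt2$, and this is sharp. Now apply (\ref{eq.rho}).

Finally, for $\lambda>1/2$, the map $q=1/(1+v)$ sends the complement of the
disc $|\lambda+v|<\lambda$ into the closed disc with diameter
$[-1/(2\lambda-1),\,1]$.
\end{proof}

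\end{document}
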